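\documentclass[prl,onecolumn,aps,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Dth}{D_{\rm th}}
\newcommand{\Gp}{G_{\rm per}}
\newcommand{\Gc}{G_{\rm ch}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf A Sharp Threshold for Gaussian Noise in Periodic Windows}

\bigskip
Kraut \cite{Kraut} disputes the finding of Lai {\it et al.} \cite{Lai} that averages in a periodic window begin to change, as a power law, at a critical strength $D_c$ of Gaussian noise (GN). He argues from Kramers' law that averages respond to every noise level, so that $D_c$ is set by the resolution of the observer and the exponent by the choice of $D_c$. Other treatments retain a resolution-dependent threshold \cite{TelLai}, or use a two-state model whose lifetimes are found heuristically or numerically \cite{Lai03,BCL}. The closest rigorous result we know \cite{BY} concerns bounded noise on predominantly expanding circle maps. It gives, up to a small loss in the exponent, the noise level that guarantees a positive Lyapunov exponent despite a sink.

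Here we prove that (i) in a class of long windows of the logistic map, GN has a {\it sharp threshold that involves no resolution}. We determine its position, its width and the limiting shape of the transition. The proof rests on (ii) a differentiated form of Kramers' law, (iii) the insensitivity of the chaotic phase to the noise, and (iv) the balance between the two phases. We close with the consequences for the dispute.

\bigskip
(i) The substitution $x\to a(\frac12-x)$ turns the map $x_{j+1}=ax_j(1-x_j)+D\xi_j$, with independent standard Gaussian $\xi_j$, into
\begin{equation}
x_{j+1}=f(x_j)+\sigma\xi_j,\qquad f(x)=x^2+c,\qquad c=a(2-a)/4,\qquad \sigma=aD .
\label{model}
\end{equation}
Let $c_j=f^j(0)$ and $\Lambda_j=\prod_{i=1}^j2c_i$, with $\Lambda_0=1$. To a window of period $p$ we attach the numbers
\[
\Lambda=\Lambda_{p-1},\quad L=\ln|\Lambda|,\quad \kappa=\Lambda c_p,\quad
\Gamma=\Big(\sum_{j=0}^{p-1}\Lambda_j^{-2}\Big)^{1/2},\quad s=\sigma\Gamma\Lambda^2,\quad t=s^{-2}.
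\]
We consider any sequence of pairs $(c,p)$ with the following properties.

\smallskip
(H1) $c\to c_*\in(-2,0)$, and all real periodic orbits of $f_*(x)=x^2+c_*$ are repelling.

(H2) $p\to\infty$, and $|c_j|\ge\delta$ for $0<j<p$, with a fixed $\delta\in(0,1)$.

(H3) $\kappa\to\kappa_*\in(-\frac34,\frac14)$.

\smallskip\noindent
Thus the windows accumulate on a Misiurewicz map $f_*$. We shall see that (H3) gives a stable orbit of period $p$, and that such sequences exist at every $c_*\in(-2,0)$ with a strictly preperiodic critical point. Limits are taken along the sequence, and estimates are asserted for its late terms. The positive constants $C,\gamma$ may change from line to line.

Under GN the polynomial map eventually runs off to infinity. We therefore fix $R>|c_*|$ with $R^2+c_*<R$ and flatten the map outside $I=[-R,R]$, taking $f(x)=\min(x^2,R^2)+c$. Its range lies in a fixed compact part of the interior of $I$. By Doeblin's condition, (\ref{model}) has a unique stationary law, which gives the time average $\langle G\rangle_D$ of a bounded observable $G$.

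We use two classical facts about $f_*$ on its maximal bounded invariant interval, which contains $I$ in its interior.

\smallskip
(F1) There is a unique absolutely continuous invariant probability $\mu_*$. Its density is continuous at $0$, with value $\rho_*>0$. Lebesgue almost every orbit accumulates at $0$ and has a positive Lyapunov exponent \cite{Mis,Keller,dMvS}.

(F2) For each $\eta>0$ there are $C$ and $\lambda>1$ such that the derivative along any $k$ consecutive orbit points outside $(-\eta,\eta)$ has modulus at least $\lambda^k/C$ \cite{Mane,dMvS}.

\smallskip\noindent
By continuity over stretches of fixed length, (F2) persists under small perturbations at each step. In particular $|\Lambda_j/\Lambda_i|\ge\lambda^{j-i}/C$ for $i\le j<p$. Hence
\begin{equation}
L\asymp p,\qquad 1\le\Gamma\le C,\qquad \sum_{j<p}|\Lambda_j|^{-1}\le C,\qquad \sum_{i\le j}|\Lambda_i|\le C|\Lambda_j| .
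\label{geom}
\end{equation}

Let $q(y)=y^2+\kappa$, with fixed points $y_\pm=(1\pm\sqrt{1-4\kappa})/2$. The point $y_-$ attracts $(-y_+,y_+)$, and points with $|y|>y_+$ escape. Let $T$ be the mean number of steps that the chain
\begin{equation}
Y_{k+1}=q(Y_k)+v_k,\qquad Y_0=y_-,
\label{univ}
\end{equation}
with independent centered Gaussian kicks $v_k$ of variance $s^2$, needs to leave $[-2,2]$. Let $U$ be the infimum of $\frac12\sum v_k^2$ over finite sequences of kicks that cause this exit at $\kappa=\kappa_*$. We have $0<U<\infty$, since uniformly small kicks cannot cause an exit. Finally, put
\[
\tau=\frac{|\Lambda|}{2y_+\rho_*}.
\]
This is the time scale on which a chaotic trajectory falls back into the basin of the periodic orbit.

\medskip\noindent
{\bf Theorem.} {\it Assume (H1)--(H3), and let $\Dth$ be any noise level at which $pT=\tau$. Then
\begin{equation}
\Dth=\frac{1+o(1)}{a\,\Gamma\Lambda^2}\sqrt{\frac{U}{\ln|\Lambda|}}\;.
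\label{Dth}
\end{equation}
Let $G$ be bounded and continuous, let $\Gp$ be its average over the stable periodic orbit, and let $\Gc=\int G\,d\mu_*$. For every sequence $\bar D\to0$, uniformly in $0<D\le\bar D$,
\begin{equation}
\langle G\rangle_D=\Gp+\frac{\Gc-\Gp}{1+(\Dth/D)^{2\ln|\Lambda|}}+o(1).
\label{main}
\end{equation}}

\noindent
All averages thus switch at the same noise level, along the same curve, within a relative width $1/L\asymp1/p$.

\bigskip
(ii) Near the critical point, $p$ steps of (\ref{model}) reduce to one step of (\ref{univ}). Without noise this is the rescaling of windows of Ref.~\cite{YGOT}. We control the error by the usual binding argument \cite{BC,BY}. Put
\[
A_j=|x_0|^2+\sigma\sum_{i=0}^j|\xi_i/\Lambda_i|,\qquad e_j=x_{j+1}-c_{j+1}.
\]

\noindent
{\bf Lemma 1.} {\it There is $\epsilon_0>0$ such that, if $0<j<p$ and $A_{j-1}|\Lambda_{j-1}|\le\epsilon_0$, then $|e_i|\le2A_i|\Lambda_i|$ for $i\le j$. This also holds for the polynomial recursion with complex data. For real data, $x_1,\dots,x_j$ lie in $I$ and have modulus at least $\delta/2$, and $\prod_{i=1}^j|2x_i|\ge|\Lambda_j|/2$.}

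\smallskip\noindent
{\it Proof.} The numbers $u_i=e_i/\Lambda_i$ obey
\begin{equation}
u_0=x_0^2+\sigma\xi_0,\qquad u_i=u_{i-1}\Big(1+\frac{e_{i-1}}{2c_i}\Big)+\frac{\sigma\xi_i}{\Lambda_i}.
\label{rec}
\end{equation}
If the bound holds below $i$, then $\sum_{l<i}|e_l|\le C\epsilon_0$ by (\ref{geom}). Hence $|u_i|\le A_i\exp(C\epsilon_0/\delta)\le2A_i$ for small $\epsilon_0$. The other assertions follow from $\sum_{l<j}|e_l|\le C\epsilon_0$. $\square$

\smallskip
Suppose that $s$ is bounded, and call $p$ consecutive steps a {\it block}. Let $y=\Lambda x_0$. For real or complex data with $|y|\le L^5$ and $s|\xi_j|\le2L$, we have $A_{p-1}\le CL^{10}/\Lambda^2$. The block then follows $c_1,\dots,c_p$ to within $o(1)$. The nonlinear terms in (\ref{rec}) sum to $O(A_{p-1}^2|\Lambda|)$, so that
\begin{equation}
\Lambda x_p=q(y)+s\zeta+O(L^{20}/|\Lambda|),\qquad \zeta=\Gamma^{-1}\sum_{j<p}\xi_j/\Lambda_j .
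\label{block}
\end{equation}
Here $\zeta$ is standard Gaussian. The remainder is a polynomial in the data, so Cauchy's estimate controls its derivatives. At zero noise, (\ref{block}) has an attracting fixed point $y_-+o(1)$. This is the stable periodic orbit, and $\Gp=p^{-1}\sum_{j=1}^pG(c_j)+o(1)$.

Kramers' law gives $\ln T$ only up to $o(t)$, which is too coarse to resolve the transition. Part (c) of the next lemma supplies what is missing, without requiring a prefactor. Part (b) is of standard Freidlin--Wentzell type \cite{Kifer}. By the {\it restarted chain} we mean (\ref{univ}) with every value outside $[-2,2]$ replaced by $y_-$. By the renewal theorem it restarts with frequency $1/T$.

\medskip\noindent
{\bf Lemma 2.} {\it Let $s\to0$.

(a) After $m\ge C\ln(1/s)$ steps from any point, the restarted chain is within $e^{-\gamma m}$ of its stationary law $\pi$ in total variation. Its probability of restarting at step $m$ is within $e^{-\gamma m}$ of $1/T$.

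(b) $\ln T=(U+o(1))\,t$.

(c) If $t,t'\asymp L$, then $\ln T(t)-\ln T(t')=(U+o(1))(t-t')+o(1)$.}

\smallskip\noindent
{\it Proof.} (a) Take a small interval $B$ about $y_-$ on which $q$ contracts, and a small neighborhood $B_+$ of $\{\pm y_+\}$ on which $|q'|\ge\lambda>1$. During $O(\ln(1/s))$ steps all kicks are below any fixed small constant, except with probability $O(s)$.

Given such later kicks, the values of $Y_1$ for which $Y_1,\dots,Y_j\in B_+$ form a set of length at most $C\lambda^{-j}$. The density of $Y_1$ on $B_+$ is at most $1/s$. So the chain is outside $B_+$ at some time $O(\ln(1/s))$, except with probability $O(s)$. It then reaches $B$ in a bounded number of steps, by convergence or by restart, and stays there. In particular $\pi(B)\to1$.

Two copies driven by the same kicks are within $s^2$ of each other after $O(\ln(1/s))$ further steps. One more step brings their laws within $O(s)$ in total variation. Thus $O(\ln(1/s))$ steps contract total variation by a factor $Cs$, and iteration gives (a).

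(b) Fix an exit path of cost below $U+\epsilon$. From a small enough $B$, the chain follows it and exits with probability at least $e^{-(U+2\epsilon)t}$. As $\pi(B)\to1$, we get $1/T\ge\gamma e^{-(U+2\epsilon)t}$.

Conversely, let $B$ have radius $\epsilon$. Each restart is preceded by a passage from $B$ to $\{|y|\ge y_+-\epsilon\}$ without return to $B$. Noiseless orbits in $\{|y|\le y_+-\epsilon\}$ enter the middle half of $B$ in bounded time, so every stretch of that length in a passage costs a fixed amount. Hence there is $k_0$ such that the first $k_0$ kicks of any longer passage cost at least $U$. A passage of at most $k_0$ steps costs at least $U-O(\epsilon)$. Indeed, changing its first and last kicks by $O(\epsilon)$, and every kick by $\kappa-\kappa_*$, gives a path from $y_-$ to $\{|y|>y_+\}$ at $\kappa_*$, which then exits at no cost. The tail of a $\chi^2$ variable with $k_0$ degrees of freedom now gives $1/T\le e^{-(U-O(\epsilon))t}$.

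(c) We use the convexity argument familiar from statistical mechanics \cite{Griffiths}. Write $t=Lu$, with $u$ in a compact interval of $(0,\infty)$, and put $m=\lceil AL\rceil$. Let $\Omega\subset\mathbb{R}^m$ be the set of kick sequences for which the chain started at $y_-$ restarts at step $m$. This set does not depend on $t$. For a large fixed $A$, parts (a) and (b) give
\[
\frac{1+o(1)}{T}=\Big(\frac{Lu}{2\pi}\Big)^{m/2}\int_\Omega e^{-Lu|v|^2/2}\,dv=:e^{L\psi(u)} .
\]
By H\"older's inequality $\psi(u)-(m/2L)\ln u$ is convex. By (b) it converges to $-Uu-(A/2)\ln u$. When convex functions converge to a smooth function, their derivatives converge locally uniformly. So $\psi'\to-U$ uniformly on compact subsets of the interior, and integration gives (c). $\square$

\bigskip
(iii) We turn to the chaotic phase. Let $\varphi_\sigma$ be the density of $\sigma\xi$, and write
\[
(\cL h)(x')=\int h(x)\varphi_\sigma(x'-f(x))\,dx,\qquad (PW)(x)=\E\,W(f(x)+\sigma\xi).
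\]
Call a probability density {\it admissible} if it is a mixture of the densities $\varphi_\sigma(\cdot-f(x))$. Such a density is smooth, and its derivative has $L^1$ norm at most $1/\sigma$. Its mass outside $I$ and its values at $\pm R$ are $O(e^{-\gamma/\sigma^2})$.

The next lemma is related to the stochastic stability of a fixed chaotic map \cite{KK,BV}. Here, however, the map has a sink and varies along the sequence, and we need the density on a vanishing interval.

\medskip\noindent
{\bf Lemma 3.} {\it (a) If $\sigma\to0$ and $s\to\infty$, the stationary law converges weakly to $\mu_*$.

(b) Let $s$ be bounded, $\ell=L/|\Lambda|$ and $H=[-\ell,\ell]$. Start (\ref{model}) from an admissible density $S$. Let $\theta$ be the mean number of trajectory points up to and including the first visit to $H$, and let $\theta h$ be their occupation density. If
\begin{equation}
\|S'\|_1=o(\theta+1/\ell),
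\label{source}
\end{equation}
then $h\,dx\to\mu_*$ weakly, $h\to\rho_*$ uniformly on $H$, and $\theta\sim1/(2\rho_*\ell)$. Even without (\ref{source}), $\theta\le\sigma^{-2}$.}

\smallskip\noindent
{\it Proof.} Put $b=\sigma+1/|\Lambda|$. In (a), let $h$ be the stationary density. There $b^2/\sigma\to0$, and we define $H=[-\ell,\ell]$ with $\ell/b\to\infty$ so slowly that $\ell(\ell^2+b)/\sigma\to0$. In both cases $\ell\to0$, $b/\ell\to0$, $h$ is admissible, and
\begin{equation}
h=\cL(h1_{I\setminus H})+r,\qquad
r=\cL(h1_{I^c})+\begin{cases}\cL(h1_H)&\text{in (a),}\\ S/\theta&\text{in (b).}\end{cases}
\label{eqh}
\end{equation}
Fix a small $\eta\le\delta/4$, and put $V=[-\eta,\eta]$ and $Z=\sup_Vh$. We derive a weighted inequality of Lasota--Yorke type \cite{LY}. In Steps 1 and 2 the constants $C$ do not depend on $\eta$.

\smallskip
{\it Step 1: the weight.} Let $W(x)$ be the expectation, for $x_0=x$, of the product of the factors $|2x_j|^{-1}$ before the first visit to $V$. Trajectories that leave $I$ before that visit contribute zero. Then $W=1$ on $V$, $W=0$ outside $I$, and
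\begin{equation}
W=PW/(2|x|)\quad\text{on }I\setminus V.
\label{harm}
\end{equation}

We claim that $W\le20/\delta$. If $|f_*^j(x)|<\delta/2$, then by (H2) the complex disc of radius $\delta/2$ about $f_*^j(x)$ contains no critical value of $f_*^j$. The inverse branch on this disc takes values in $\{|z|\le2\}$, so Cauchy's estimate gives $|(f_*^j)'(x)|^{-1}\le4/\delta$. By (F2), choose $k$ such that $k$ steps outside $(-\eta/2,\eta/2)$ expand by at least $4$.

With probability $1-o(1)$, the trajectory follows $f_*$ to within $o(1)$ for $k$ steps. It then either enters $V$ with product at most $8/\delta$, or collects a factor at most $1/2$. Let $M<\infty$ be the supremum of $W$ when only visits before a finite horizon are counted. The Markov property gives $M\le8/\delta+M/2+o(1)(1+M)$, uniformly in the horizon. This proves the claim.

Next, for $x\in I$,
\begin{equation}
\E_x\big[(1+|\xi_0|)W(x_1)\big]\le C(x^2+b).
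\label{PW}
\end{equation}
To see this, let $J$ be the first $j<p$ with $A_j|\Lambda_j|>\epsilon_0$, or $p-1$ if there is none. By Lemma 1, the points $x_1,\dots,x_J$ lie in $I\setminus V$ and contribute a factor at most
\[
2/|\Lambda_J|\le2A_{p-1}/\epsilon_0+2/|\Lambda| .
\]
The Markov property at the stopping time $J+1$, the bound on $W$, and (\ref{geom}) give (\ref{PW}). With (\ref{harm}) it follows that $W/|x|\le C$ on $I\setminus V$ once $b\le\eta^2$.

\smallskip
{\it Step 2: the derivative of $h$.} We differentiate (\ref{eqh}), integrate by parts in $x$, and integrate the modulus against $W$:
\begin{equation}
\int|h'|W\le\int_{I\setminus H}\Big(\frac{|h'|}{2|x|}+\frac{h}{2x^2}\Big)PW
+\sum_{x=\pm\ell,\pm R}\frac{h\,PW}{2|x|}+\int|r'|W .
\label{ibp}
\end{equation}
On $I\setminus V$ the terms with $|h'|$ cancel, by (\ref{harm}). On $V\setminus H$, (\ref{PW}) gives $PW/(2|x|)\le C(\eta+b/\ell)\le\frac12$. The term with $h$ contributes at most $C\int_Vh+CZb/\ell$ there. The boundary terms are at most $CZ(\ell+b/\ell)+o(1)$.

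The last term of (\ref{ibp}) is $o(1+Z)$. Indeed, the part coming from $I^c$ is exponentially small. In (a), the rest is at most $CZ\ell(\ell^2+b)/\sigma$, by (\ref{PW}). In (b), it is at most $C\|S'\|_1/\theta$, and we use (\ref{source}) together with $1/\theta=\int_Hh\le2\ell Z$. Therefore
\begin{equation}
\frac12\int_V|h'|\le\int_{I\setminus V}\frac{hW}{|x|}+C\int_Vh+o(1+Z).
\label{LY}
\end{equation}
Since $Z\le1/(2\eta)+\int_V|h'|$, this shows that $Z$ is bounded for each fixed $\eta$.

\smallskip
{\it Step 3: the weak limit.} Keep $\eta$ fixed and let $Qg=1_I\cL(g1_{I\setminus V})$. This operator has norm at most $1$ on $L^1$ and at most $1/\eta$ on $L^\infty$. The value $Q^k1(x)$ is the noise average of a sum of inverse derivatives, taken over the $k$-step preimages of $x$ whose paths run in $I\setminus V$. The sum is always at most $\eta^{-k}$.

Suppose that all $k$ kicks are below $\sqrt\sigma$. By (F2), each such preimage has a neighborhood that the polynomial recursion maps, with bounded distortion, onto an interval about $x$ of a small radius independent of $k$. These neighborhoods are disjoint. For fixed $k$ they eventually consist of points whose $f_*$-orbit avoids $(-\eta/4,\eta/4)$ for $k$ steps. The sum is thus at most a constant times the measure of that set, which tends to zero as $k\to\infty$, by (F1).

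Hence $\|Q^k\|_{L^\infty}\le\frac12$ for some fixed $k$, and $\|Q^k\|_{L^{3/2}}\le2^{-1/3}$ by interpolation. On $I$ we have $h=Qh+\cL(h1_{V\setminus H})+r$. The last two terms are bounded in $L^{3/2}(I)$. This is because $Z$ is bounded, $\cL1_V$ is a smoothed inverse square root, and in (b) $\|S/\theta\|_\infty\le\|S'\|_1/\theta=o(1)$. Iterating $k$ times, we find that $h$ is bounded in $L^{3/2}(I)$.

Every weak limit of $h\,dx$ is therefore absolutely continuous. It is invariant under $f_*$, since $\|h-\cL h\|_1\le2\int_Hh\to0$. By (F1) it equals $\mu_*$.

\smallskip
{\it Step 4: the value on $H$.} For almost every $x\in I\setminus V$, $W(x)$ tends to $|(f_*^k)'(x)|^{-1}$, where $k$ is the time at which the $f_*$-orbit of $x$ enters $V$. By (F1), this limit tends to $0$ almost everywhere as $\eta\to0$. We apply H\"older's inequality in (\ref{LY}), with the $L^{3/2}$ bound on $h$, and then bounded convergence to $W/|x|$. This yields
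\[
\lim_{\eta\to0}\ \limsup\int_V|h'|=0 .
\]
The mean of $h$ over $V$ tends to $\mu_*(V)/(2\eta)$, which tends to $\rho_*$ as $\eta\to0$. So $h\to\rho_*$ uniformly on $H$, and $\theta\int_Hh=1$ gives the asymptotics of $\theta$.

Finally, suppose that $\theta>\sigma^{-2}$ along a subsequence. Then (\ref{source}) holds automatically, because $\|S'\|_1\le1/\sigma$. Hence $\theta=O(|\Lambda|)$, which contradicts $\sigma^{-2}\ge\gamma\Lambda^4$. $\square$

\bigskip
(iv) We can now prove the Theorem. The time $T$ is continuous in $s$, tends to $1$ as $s\to\infty$, and diverges only as $s\to0$. So $\Dth$ exists. Since $\ln(\tau/p)\sim L$, Lemma 2(b) gives $Ut_{\rm th}\sim L$ for the corresponding value of $t$. This is (\ref{Dth}).

It suffices to prove (\ref{main}) along an arbitrary sequence $D\to0$, and we may pass to subsequences. If $s\to\infty$, then $D/\Dth\to\infty$, and (\ref{main}) is Lemma 3(a). From now on $s$ is bounded.

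\smallskip
{\it The cycle.} We make the two-state picture of Refs.~\cite{Lai03,BCL} exact. The trajectory is {\it captured} at its first visit to $H$. Let $Y_k$ be the value of $\Lambda x$ after $k$ further blocks, and let $N$ be the first $k$ with $|Y_k|>L$. The trajectory is {\it released} after $N+2$ blocks, and a new cycle begins. The two extra blocks serve to smooth the density of the release point.

Call a block good if all its kicks satisfy $s|\xi_j|\le L$. This fails with probability at most $2pe^{-L^2t/2}$. By (\ref{block}), a good block with $s\zeta\in[4,5]$ leads from $H$ to $Y\ge3$. After that, each good block with $\zeta\ge0$ at least doubles $Y$, until $Y>L$. So $H$ is left within $1+\log_2L$ blocks with probability at least $\gamma e^{-Ct}/L$, and
\begin{equation}
\bar N:=\sup_{|y|\le L}\E_yN\le CL^2e^{Ct}.
\label{crude}
\end{equation}
By Wald's identity, the mean number of bad blocks between capture and release is at most $e^{-L^2t/3}=o(\sigma)$.

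Successive release points form a Markov chain with admissible transition densities. By Doeblin's condition it has an invariant density $S$. The normalized occupation measure of one cycle started from $S$ is stationary for (\ref{model}), so it is the stationary law. It consists of the part $\theta h$ of Lemma 3(b) and a trapped part of mass $\Theta=p(\E N+2)-1$. Apart from the negligible effect of bad blocks, the trapped part follows $c_1,\dots,c_p$. Therefore
\begin{equation}
\langle G\rangle_D=w\int Gh\,dx+(1-w)\Gp+o(1),\qquad w=\frac{\theta}{\theta+\Theta}.
\label{mix}
\end{equation}

\smallskip
{\it The release density.} The last kick before release only convolves the density with $\varphi_\sigma$, so we may omit it when bounding the variation. The event that some other kick after capture violates $s|\xi|\le L$ has probability $o(\sigma)$. It contributes $o(1)$ to $\|S'\|_1$.

Outside this event, $L<|Y_N|\le2L^2$. Let $v=s\xi\in[-L,L]$ be the first kick after $Y_N$ is reached, and condition on all the others. Two applications of (\ref{block}) give
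\[
Y_{N+2}=\Psi(v)=q\big(q(Y_N)+v/\Gamma+r_1\big)+r_2+O(L^{24}/|\Lambda|)
\]
for complex $|v|\le2L$, where $r_1,r_2=O(L)$ do not depend on $v$. Thus $\Psi'\ge\gamma L^2$ and $|\Psi''|\le C$ on $[-L,L]$. If $v$ has a subprobability density $\phi$ on $[-L,L]$, the variation of the density of the release point $\Psi(v)/\Lambda$ is consequently at most
\begin{equation}
C|\Lambda|L^{-2}\,(1+{\rm Var}\,\phi),
\label{var}
\end{equation}
where ${\rm Var}\,\phi$ is the total variation of $\phi$ as a function on $\mathbb{R}$. As $1/\ell=|\Lambda|/L$, condition (\ref{source}) holds whenever ${\rm Var}\,\phi=O(\sqrt L)$. The actual $\phi$ is a truncated Gaussian with ${\rm Var}\,\phi\le\sqrt t$. So (\ref{source}) holds for $S$ if $t=O(L)$.

Three cases remain, according to the limit of $t/L$. Note that $t/t_{\rm th}=(\Dth/D)^2$.

\smallskip
{\it Case 1: $t/L\to0$.} Lemma 3(b) and (\ref{crude}) give $\Theta/\theta\le CL^4e^{Ct-L}\to0$. So $w\to1$, and (\ref{mix}) gives (\ref{main}).

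\smallskip
{\it Case 2: $t/L\to\infty$.} Here $\varphi_s$ is at least $\gamma e^{-t/(2L)}$ times the uniform density on $[-L^{-1/2},L^{-1/2}]$. By (\ref{var}), $S\ge\gamma e^{-t/(2L)}\tilde S$ for an admissible $\tilde S$ that satisfies (\ref{source}). Let $B$ be a fixed small interval about $y_-$. Lemma 3(b), applied to $\tilde S$, shows that the capture has $Y_0\in B$ with probability at least $\gamma e^{-t/(2L)}/L$.

By (\ref{block}), a block leads out of $B$ with probability at most $2pe^{-\gamma t}$. Hence $\Theta\ge e^{\gamma t}$, with a smaller $\gamma$. On the other hand, $\theta\le\sigma^{-2}=\Gamma^2\Lambda^4t=e^{o(t)}$. So $w\le e^{-\gamma t}$, and (\ref{main}) follows.

\smallskip
{\it Case 3: $t\asymp L$.} Now $T$ lies between two positive powers of $|\Lambda|$. We first compare a block from $|y|\le2$ with a step of (\ref{univ}). Split the vector of kicks into $\zeta$ times the unit vector $(\Gamma^{-1}\Lambda_j^{-1})_j$ and an independent orthogonal part. Except with probability $e^{-L^2/3}$, both $\zeta$ and all entries of the orthogonal part have modulus below $L-1$.

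Given such an orthogonal part, (\ref{block}) reads $Y_1=q(y)+s(\zeta+\epsilon(\zeta))$. By Cauchy's estimate, $\epsilon$ and $\epsilon'$ are $O(L^{21}/|\Lambda|)$ on $[-L,L]$. The change of variable from $\zeta$ to $\zeta+\epsilon(\zeta)$ alters the Gaussian density by a factor $1+O(L^{22}/|\Lambda|)$. Therefore, over $m=\lceil AL\rceil$ steps, probabilities for the two restarted chains agree up to a factor $1+o(1)$ and an additive error $O(me^{-L^2/3})=o(1/T)$.

Let $\nu(y)$ be the mean number of blocks needed to leave $[-2,2]$, and let $\bar\nu=\sup\nu$. For large $A$, Lemma 2(a) shows that the block chain restarts at step $m$ with probability $(1+o(1))/T$, uniformly in its initial point. The same then holds at every later step. The renewal theorem gives $\nu(y_-)\sim T$.

The law after $m$ blocks is within $o(1)$ of $\pi$ in total variation. By the Markov property,
\[
\int\nu\,d\pi-\bar\nu\,\big[\mathbb{P}_y(\text{exit by step }m)+o(1)\big]\ \le\ \nu(y)\ \le\ m+\int\nu\,d\pi+o(\bar\nu).
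\]
The exit probability tends to $0$ uniformly on compact subsets of the limiting interval $(-y_+,y_+)$. Since $m=o(T)$, it follows that $\nu(y)\sim\bar\nu\sim T$ there. From a fixed $y$ outside the closure of this interval, exit takes a bounded number of blocks with probability $1-o(1)$, so $\nu(y)=o(T)$.

While $2<|Y|\le L$, a good block with $s\zeta\ge-\frac15$ increases $|Y|$ by at least $1$. So $\E_yN\le L+|\Lambda|^{-\gamma}\bar N$ for $2<|y|\le L$, and the same quantity bounds $\E_yN-\nu(y)\ge0$ for $|y|\le2$. It follows that $\bar N=O(T)$ and, by bounded convergence,
\[
\int_{-L}^L\E_yN\,dy\sim2y_+T .
\]
The capture point has density $\theta h$ on $H$, and $h\to\rho_*$ uniformly there. Hence
\begin{equation}
\frac{1-w}{w}=\frac\Theta\theta\sim\frac{\rho_*\,p}{|\Lambda|}\,2y_+T=\frac{pT}{\tau}=\frac{T(t)}{T(t_{\rm th})} .
\label{odds}
\end{equation}
By Lemma 2(c), the logarithm of this ratio is $(1+o(1))L[(\Dth/D)^2-1]+o(1)$. If it stays bounded, it differs from $2L\ln(\Dth/D)$ by $o(1)$. If it diverges, so does $2L\ln(\Dth/D)$, with the same sign. In either event (\ref{mix}) gives (\ref{main}). This completes the proof. $\square$

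\bigskip
Returning to the dispute, we first check that the hypotheses can be met and that the jump does not vanish. The construction is standard \cite{EE}, and such windows also underlie the failure of statistical stability without noise \cite{Thunberg,DK}. Let $c_*\in(-2,0)$ have a strictly preperiodic critical point, so that all periodic orbits of $f_*$ repel. Let $z=f_*^k(0)$ have period $m$ and multiplier $\lambda_z$, and let $\psi$ be a linearizing coordinate with $\psi(0)=z$. By transversality \cite{DH}, there is $K\ne0$ such that, for $c=c_*+Ku\lambda_z^{-j}$, we have $c_{k+jm}\to\psi(u)$ as $j\to\infty$, uniformly for small $u$ \cite{EE}.

Preimages of $0$ are dense, so we can choose a small $u_0$ with $f_*^l(\psi(u_0))=0$. Put $p=k+jm+l$. On a small fixed interval about $u_0$, (H2) holds and $c_p$ ranges over a fixed neighborhood of $0$. Since $|\Lambda|\asymp|\lambda_z|^j\to\infty$, $\kappa$ takes any prescribed value there. Moreover, $\Gp$ tends to the average of $G$ over the cycle of $z$.

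At the band-merging point $a_*\approx3.678$, the point $z$ is the fixed point $1-1/a_*$, in the original variable. Invariance of $\mu_*$ gives $\langle x^2\rangle=z\langle x\rangle$, whence $\langle x\rangle<z$. For the observable $\sin x$ of Ref.~\cite{Kraut}, concavity then gives $\Gc<\sin z=\lim\Gp$. This average therefore changes by a {\it fixed amount} at a noise level
\[
\Dth\asymp p^{-1/2}(a_*-2)^{-2p}.
\]
So the mechanism of Ref.~\cite{Lai} can amplify noise in averages by an unbounded factor, as the different mechanism of Ref.~\cite{Sauer} does by a very large one.

The threshold in the reply of Lai {\it et al.}, as quoted in \cite{Kraut}, is $D_c=\sqrt{\Delta\Phi/\ln\chi^{-1}}$, with $\chi$ a probability resolution. In our normalization the quasipotential is $\Delta\Phi=U/(a\Gamma\Lambda^2)^2$. For averages, the relevant probability is the weight $w$ in (\ref{mix}). Suppose that $w=\chi$ at a level $D_c$ with $s\le1$, where $|\Lambda|^{-C}\le\chi\le\frac12$. Cases 1 and 2 are then excluded, and (\ref{odds}) with Lemma 2(b) gives
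\begin{equation}
D_c=(1+o(1))\sqrt{\frac{\Delta\Phi}{\ln|\Lambda|+\ln\chi^{-1}}}\;.
\end{equation}
The term $\ln|\Lambda|$ comes from the lifetime of the chaotic phase. Because of it, {\it every fixed resolution yields asymptotically the same threshold}.

Kraut's objection to the exponent, on the other hand, is confirmed. At $D=\Dth e^{u/(2L)}$, the normalized change of an average tends to the Fermi function $F(u)=1/(1+e^{-u})$. A power law $(D-D_c)^\alpha$ through two points $u_1<u_2$, with $D_c$ placed at $u_c<u_1$, has
\[
\alpha\to\frac{\ln[F(u_2)/F(u_1)]}{\ln[(u_2-u_c)/(u_1-u_c)]} .
\]
This takes every positive value as $u_c$ varies, although $D_c/\Dth\to1$ in each case. A window of fixed period shows only a smooth crossover, as Kraut maintains, and the threshold becomes sharp as the period grows. Our results are asymptotic in $p$, and give no numerical error bound for the particular window at $a=3.8008$ studied in \cite{Lai,Kraut}.

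\begin{thebibliography}{99}
\bibitem{Kraut} S. Kraut, Comment on ``Shadowability of Statistical Averages in Chaotic Systems'', arXiv:nlin/0403024.
\bibitem{Lai} Y.-C. Lai, Z. Liu, G.-W. Wei, and C.-H. Lai, Phys. Rev. Lett. {\bf 89}, 184101 (2002).
\bibitem{TelLai} T. T\'el and Y.-C. Lai, Phys. Rev. E {\bf 81}, 056208 (2010).
\bibitem{Lai03} Y.-C. Lai, Z. Liu, L. Billings, and I. B. Schwartz, Phys. Rev. E {\bf 67}, 026210 (2003).
\bibitem{BCL} B. Bassols-Cornudella and J. S. W. Lamb, Noise-induced chaos: a conditioned random dynamics perspective, arXiv:2308.07116.
\bibitem{BY} A. Blumenthal and Y. Yang, Positive Lyapunov exponent for random perturbations of predominantly expanding multimodal circle maps, arXiv:1805.09219.
\bibitem{Mis} M. Misiurewicz, Publ. Math. IH\'ES {\bf 53}, 17 (1981).
\bibitem{Keller} G. Keller, Ergodic Theory Dynam. Systems {\bf 10}, 717 (1990).
\bibitem{dMvS} W. de Melo and S. van Strien, {\it One-Dimensional Dynamics} (Springer, Berlin, 1993), Chaps. III and V.
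\bibitem{Mane} R. Ma\~n\'e, Commun. Math. Phys. {\bf 100}, 495 (1985).
\bibitem{YGOT} J. A. Yorke, C. Grebogi, E. Ott, and L. Tedeschini-Lalli, Phys. Rev. Lett. {\bf 54}, 1095 (1985).
\bibitem{BC} M. Benedicks and L. Carleson, Ann. Math. {\bf 122}, 1 (1985).
\bibitem{Kifer} Y. Kifer, Ann. Probab. {\bf 18}, 1676 (1990).
\bibitem{Griffiths} R. B. Griffiths, J. Math. Phys. {\bf 5}, 1215 (1964).
\bibitem{KK} A. Katok and Y. Kifer, J. Analyse Math. {\bf 47}, 193 (1986).
\bibitem{BV} V. Baladi and M. Viana, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 29}, 483 (1996).
\bibitem{LY} A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. {\bf 186}, 481 (1973).
\bibitem{EE} J.-P. Eckmann and H. Epstein, Commun. Math. Phys. {\bf 101}, 283 (1985).
\bibitem{Thunberg} H. Thunberg, Unfolding chaotic quadratic maps: parameter dependence of natural measures, arXiv:math/9806164.
\bibitem{DK} N. Dobbs and A. Korepanov, On the timescale at which statistical stability breaks down, arXiv:1807.03652.
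\bibitem{DH} A. Douady and J. H. Hubbard, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 18}, 287 (1985).
\bibitem{Sauer} T. Sauer, Phys. Rev. E {\bf 65}, 036220 (2002).
\end{thebibliography}

\end{document}
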